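# Unstable rigidity in étale motivic homotopy theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann's rigidity theorem says that, after completion at a prime invertible on the base, every $\mathbb A^1$-invariant étale hypersheaf of spectra comes from the small étale site. We prove this for sheaves of *spaces*: for all simply connected ones over an arbitrary scheme, and for all nilpotent ones over a base of locally bounded cohomological dimension. It was previously known for 4-connective sheaves over a perfect field of finite cohomological dimension. We show that nilpotence cannot be weakened to connectedness. As an application we determine exactly when the étale analogue of Morel's strict invariance theorem holds.

## 1. Introduction

Fix a scheme $S$ and a prime $\ell$ invertible on $S$. A *sheaf* is by default an étale hypersheaf of spaces on $\mathrm{Sm}_S$. Let $e_*$ be restriction to the small site $S_{\text{ét}}$. Its left adjoint $e^*$ is fully faithful [Bac21, Lemma 6.1]. Let $\bar x$ be a geometric point of $U\in \mathrm{Sm}_S$ with image $\bar s$ in $S$. The stalk of $e^*e_*X\to X$ at $\bar x$ is
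$$\rho_{\bar x}\colon X(\mathcal O^{sh}_{S,\bar s})\to X(\mathcal O^{sh}_{U,\bar x}).$$

We use the following terms.

- A sheaf is *small* if every $\rho_{\bar x}$ is an equivalence.
- An abelian sheaf is *$\ell$-rigid* if every $\rho_{\bar x}$ is injective with uniquely $\ell$-divisible cokernel.
- A sheaf of groups is *$\ell$-torsion* if all elements of its stalks have $\ell$-power order.
- A pointed connected sheaf is *nilpotent* if each homotopy sheaf has a finite $\pi_1$-stable filtration with trivial action on the quotients.
- A quasi-compact quasi-separated (qcqs) scheme $S$ is *bounded* if for every finitely presented smooth $U/S$ there is a $d$ such that all qcqs étale $U$-schemes have étale cohomological dimension $\le d$. A scheme is *locally bounded* if it has an étale cover by bounded schemes.

Schemes of finite type over $\mathbb Z$, or over a field of finite virtual cohomological dimension, are locally bounded [Bac21, Cor. 2.13, Ex. 2.14]. By [CM21, Cor. 3.29], $S$ is bounded if

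$(\ast)$ $S$ is qcqs of finite Krull dimension, and its residue fields have uniformly bounded cohomological dimension.

Write $L_\ell$ for $\ell$-completion, the localization at stalkwise mod $\ell$ homology isomorphisms.

### Previous results

Extending [SV96, Ayo14, CD16], Bachmann [Bac21, Thm 6.6] proved
$$\mathcal{SH}(S^\wedge_{\text{ét}})^\wedge_\ell\simeq \mathcal{SH}_{\text{ét}}(S)^\wedge_\ell$$
under a finiteness hypothesis on $S$. In [BH21, Thm 3.1] he removed that hypothesis and proved the same for $S^1$-spectra. There are also pro-étale [RTW26], logarithmic [Che26] and non-$\mathbb A^1$-invariant [Bur26] extensions. All of these concern spectra, complexes or abelian sheaves.

The best unstable results I know of are due to Mattis [Mat25, §1].

- **(M1)** Under $(\ast)$, $L_\ell e^*$ is fully faithful on completions of nilpotent sheaves on $S_{\text{ét}}$. Its image consists of the completions of sheaves having a principal tower whose layers become $\mathbb A^1$-invariant after stable $\ell$-completion.
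- **(M2)** Over a perfect field of finite cohomological dimension, this image contains the completion of every **4-connective** $\mathbb A^1$-invariant sheaf. It also contains the completed étale sheafification of every 2-effective 2-connective motivic space.
- **(M3)** Over such a field, if $H^i_{\text{ét}}(-,A)$ is $\mathbb A^1$-invariant for $i\le4$, then it is so for all $i$.

Mattis asks whether every nilpotent $\mathbb A^1$-invariant sheaf over a perfect field has a tower as in (M1). He also leaves open whether 4 can be lowered to 2 in (M2), and to 1, 2 or 3 in (M3).

### New results

**Theorem A.** *Let $S$ be any scheme on which $\ell$ is invertible, and let $X$ be a pointed $\mathbb A^1$-invariant sheaf. Then $\pi_nX$ is $\ell$-rigid for every $n\ge2$. If $X$ is simply connected, every $\rho_{\bar x}$ is a mod $\ell$ homology isomorphism.*

**Theorem B.** *Let $S$ be locally bounded and let $X$ be nilpotent and $\mathbb A^1$-invariant. Then the Postnikov tower of $X$ has a principal refinement with layers $K(A,n)$, where each $A$ is $\ell$-rigid. In particular every $\rho_{\bar x}$ is a mod $\ell$ homology isomorphism.*

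**Corollary C.**

1. *For locally bounded $S$, the functor $e^*$ identifies nilpotent sheaves on $S_{\text{ét}}$ with $\ell$-torsion homotopy sheaves and $\mathbb A^1$-invariant nilpotent sheaves on $\mathrm{Sm}_S$ with $\ell$-torsion homotopy sheaves.*
2. *Under $(\ast)$, $L_\ell e^*$ is an equivalence from the completions of nilpotent sheaves on $S_{\text{ét}}$ to the completions of $\mathbb A^1$-invariant nilpotent sheaves on $\mathrm{Sm}_S$. The same holds with "$m$-connective" in place of "nilpotent", for any $m\ge2$.*

**Theorem D.** *Let $A$ be an abelian sheaf such that $H^0(-,A)$ and $H^1_{\text{ét}}(-,A)$ are $\mathbb A^1$-invariant.*

1. *Over any $S$, the sheaf $A$ is $\ell$-rigid.*
2. *Over a perfect field of exponential characteristic $p$, the following are equivalent: (i) all $H^i_{\text{ét}}(-,A)$ are $\mathbb A^1$-invariant; (ii) $H^2_{\text{ét}}(-,A)$ is $\mathbb A^1$-invariant; (iii) $A/p=0$.*

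So these conditions always hold in characteristic $0$, and they fail for $A=\mathbb Z$ in positive characteristic.

**Proposition E.** *Over any algebraically closed field there is a pointed connected $\mathbb A^1$-invariant sheaf for which some $\rho_{\bar x}$ is not surjective on $H_1(-;\mathbb F_\ell)$.*

These results settle the three questions above. They also contain the stable theorem. For an $\mathbb A^1$-invariant sheaf of spectra $E$, Theorem A applied to the spaces $\Omega^\infty\Sigma^n(E/\ell)$ shows that $E/\ell$ is small. Together with the cohomology computations [Bac21, Cor. 4.3, Prop. 4.5], this gives back [Bac21, Thm 6.6]. Our proofs do not use the stable theorem. I do not know whether Theorem B needs the boundedness hypothesis.

**Method and credit.** We first treat high homotopy sheaves (§5). This combines three known ideas: the divisor argument of Suslin and Gabber [Gab92, SV96], Voevodsky's framed transfers (compare [AD18]), and a Moore space version of the retraction of $\mathbb G_m$ onto a sphere [Bac21, Mat25]. We then descend the Postnikov tower. The main new step is Proposition 6.1: traces along finite étale maps extend across the discriminant of the symmetric powers of a curve. This replaces the transfers used in [SV96].

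## 2. Preliminaries

The assertions to be proved are local on $S$, so we take $S$ qcqs and smooth schemes finitely presented. A *test ring* is a strict henselization of a smooth $S$-scheme. We extend presheaves by filtered colimits to smooth schemes over test rings. Strict henselizations of such schemes are again test rings.

A *marked curve* $(C,s_0,s_1)$ is a smooth affine relative curve over a test ring $R$, with two sections that agree at the closed point. The sections lift to every étale neighbourhood of their common point. Passing to such a neighbourhood is called *shrinking* $C$.

**Lemma 2.1.** *Let $F$ be a sheaf of sets.*

*(a) Every $\rho_{\bar x}$ is injective. If $F$ is small, so are its subsheaves and quotients.*

*(b) If $s_0^*\alpha=s_1^*\alpha$ for all marked curves and all $\alpha\in F(C)$, then $F$ is small.*

*Proof.* Let $S_0=\operatorname{Spec}\mathcal O^{sh}_{S,\bar s}$, with residue field $k$. The target of $\rho_{\bar x}$ is the colimit of $F(U)$ over affine étale neighbourhoods $U$ of $\bar x$ over $S_0$. Each such $U$ is smooth over $S_0$ with nonempty closed fibre, so it has a section. Restriction along sections proves injectivity and the claim about subsheaves. Surjectivity of $\rho_{\bar x}$ passes to quotients. This proves (a).

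For (b), let $\alpha\in F(U)$ with $U$ étale over $\mathbb A^d_{S_0}$. Suppose $a,b\in U(R)$ agree at the closed point of a test ring $R$ over $S_0$. Changing one coordinate at a time connects $a$ to $b$ by a chain of marked curves mapping to $U$. Hence $a^*\alpha=b^*\alpha$.

It follows that the open locus $W\subset U\times_{S_0}U$ where $p_1^*\alpha=p_2^*\alpha$ contains $(\bar x,\bar x)$. Since $U(k)$ is dense in the geometric closed fibre, $W$ contains $(\bar x,a)$ for some $a\in U(k)$. Lift $a$ to a section $s$. Then $\alpha$ equals the pullback of $s^*\alpha$ near $\bar x$. ∎

Extensions and filtered unions of small sheaves of groups are small. The Tor sequence shows that an abelian sheaf $A$ is $\ell$-rigid if and only if $A[\ell^\infty]$ and $A\otimes\mathbb Z/\ell^\infty$ are small.

For $n\ge1$ and a uniquely $\ell$-divisible abelian group $D$, the space $K(D,n)$ is mod $\ell$ acyclic. The Serre spectral sequence therefore gives:

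**(H)** If the Postnikov tower of $X$ has a principal refinement with $\ell$-rigid layers, then every $\rho_{\bar x}$ is a mod $\ell$ homology isomorphism.

**Lemma 2.2.** *Small sheaves of $\mathbb Z_{(\ell)}$-modules have $\mathbb A^1$-invariant cohomology.*

*Proof.* The torsion case is [SGA4, XV 2.2]. It remains to treat a sheaf $F$ of $\mathbb Q$-vector spaces on $U_{\text{ét}}$ and its pullback to $\mathbb A^1_U$. By continuity, assume $U$ is of finite type over $\mathbb Z$ and $F$ is constructible. Then $F$ embeds in a finite sum of sheaves $f_*\mathbb Q$, with $f\colon U'\to U$ finite and $U'$ normal [SGA4, IX 2.14]. The claim holds for these, because $H^{>0}(-,\mathbb Q)$ vanishes on normal schemes. Conclude by dimension shifting. ∎

**From now on $S$ is bounded, until the proof of Theorem A.** We use two standard facts.

- Postnikov towers converge, and the connectivity of $X(U)\to(\tau_{\le n}X)(U)$ tends to infinity at a rate depending only on the bound $d$ for $U$ [SAG, §1.3.3].
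- Suppose a map $Y\to Y'$ of pointed connected sheaves has connected fibre $F$, and $\pi_1Y$ acts nilpotently on each $\pi_kF$. Then its Moore–Postnikov tower refines into principal fibrations classified by maps to $K(A,k+1)$, with $A$ a subquotient of $\pi_kF$ [Mat25, App. A].

Test rings are bounded, by continuity of cohomology. The extension of a sheaf $X$ to smooth schemes over a test ring is again a sheaf. This is clear for truncated $X$, and follows in general from the uniform estimate in the first fact.

For pointed $Y$, let $\mathcal NY(U)$ be the fibre of restriction to the zero section, $Y(\mathbb A^1_U)\to Y(U)$. The functor $\mathcal N$ preserves limits. A connected $Y$ is $\mathbb A^1$-invariant if and only if $\mathcal NY=*$. If $\mathcal NY=*$, the same holds for the base component $\tau_{\ge1}Y\subset Y$.

**Lemma 2.3.** *Let $Y\to Y'$ be as in the second fact. If all $\pi_kF$ are small and $\ell$-torsion, then $\mathcal NY\simeq\mathcal NY'$.*

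*Proof.* By Lemmas 2.1(a) and 2.2, $\mathcal NK(A,k+1)=*$ for every layer. ∎

We use the classical localization of nilpotent groups and spaces [MP12].

**Lemma 2.4.** *Let $X$ be nilpotent and $\Lambda\subset\mathbb Q$ a subring. For $U$ smooth over $S$ or over a test ring, the base component $X(U)_0$ is nilpotent. There is a map $X\to X_\Lambda$ which is $\Lambda$-localization on stalks, and*
$$\pi_i(X_\Lambda(U))=\pi_i(X(U))_\Lambda\qquad(i\ge1).$$
*In particular, if $X$ is $\mathbb A^1$-invariant, so is $\Omega X_\Lambda$.*

*Proof.* Choose a principal refinement $(X_j)$ of the Postnikov tower. Each $X_j(U)_0$ is nilpotent by induction. For large $j$ it agrees with $X(U)_0$ in any given range of degrees, so $X(U)_0$ is nilpotent.

Let $X_\Lambda$ be the sheafification of $U\mapsto (X(U)_0)_\Lambda$. This construction localizes stalks. It therefore carries $(X_j)$ to a principal tower with layers $K(A\otimes\Lambda,n)$. We have $H^*(U,A\otimes\Lambda)=H^*(U,A)\otimes\Lambda$, and localization of nilpotent groups is exact. The five lemma gives the formula for each $X_j$, and hence for $X$. ∎

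## 3. Divisors on curves

A *split divisor* on $C/R$ is a finite disjoint union of sections. Let $f\in\mathcal O(C\times\mathbb A^1)$ have zero scheme finite and flat over $\mathbb A^1_R$, with split fibres $D_0,D_1$ over $0,1$. We call $D_0-D_1\in\mathbb Z[C(R)]$ a *pencil relation*.

**Lemma 3.1.** *Let $(C,s_0,s_1)$ be a marked curve. After replacing $C$ by an affine open containing both sections, the following holds for every power $N$ of $\ell$: the element $s_0-s_1$ lies in the subgroup generated by $N\,\mathbb Z[C(R)]$ and the pencil relations.*

*Proof.* The data descend to a noetherian strictly henselian ring, so assume $R$ is noetherian. Let $k$ be its residue field.

*We can make $C$ finite over $\mathbb A^1_R$.* Take a projective closure of $C$, and let $I$ be the ideal of the boundary. The maps $H^1(I((m-1)s_0))\to H^1(I(ms_0))$ are surjections of finite $R$-modules, hence bijective for large $m$. So some section $g$ of $I(ms_0)$ generates along $s_0$. The sections $1,g$ of $\mathcal O(ms_0)$ define a map to $\mathbb P^1_R$. Thus $\{g\ne0\}$ is an affine open of $C$, contains both sections, and is proper over $\mathbb A^1_R$. It is therefore finite over $\mathbb A^1_R$. Replace $C$ by it.

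Extend to a finite map $\bar C\to\mathbb P^1_R$ such that $C$ is the preimage of $\mathbb A^1_R$. Let $C_\infty$ be the fibre at infinity and $j\colon C\to \bar C$ the inclusion. Let $\Pi=\operatorname{Pic}(\bar C,C_\infty)$ be the group of line bundles trivialized along $C_\infty$, and let $h\in\Pi$ be the class of $\mathcal O(1)$. The Kummer sequence and proper base change give
$$\Pi/N\hookrightarrow H^2(\bar C,j_!\mu_N)=H^2(\bar C_k,j_!\mu_N).$$
Hence $[s_0]-[s_1]=N\xi$ for some $\xi\in\Pi$.

Call a class *movable* if it is represented by split divisors avoiding any prescribed finite set of closed points of $C_k$.

*For every $L\in\Pi$, the class $L+mh$ is movable for large $m$.* By Serre vanishing, the sections of $L(m)$ extending the trivialization form a torsor under $H^0(I_{C_\infty}L(m))$. For large $m$ this module generates the 1-jets at every geometric point of $C_k$. By a dimension count, and because $k$ is infinite, some such section has étale zero scheme on $C_k$ avoiding the prescribed set. Its zero scheme over $R$ is closed in $\bar C$ and lies in the affine scheme $C$. It is thus finite étale, hence split.

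*Split divisors $D_0,D_1$ with the same class differ by a pencil relation.* After adding a split divisor disjoint from both, their class is $mh$. Let $\sigma_0,\sigma_1$ be their defining sections, which both extend the trivialization on $C_\infty$. Since $\mathcal O(m)$ is trivial on $C$, the section $(1-\lambda)\sigma_0+\lambda\sigma_1$ gives a function on $C\times\mathbb A^1$. Its zero scheme is proper and affine over $\mathbb A^1_R$, so finite. It is then a relative Cartier divisor, so flat.

Finally write $\xi=\xi'-\xi''$ with $\xi',\xi''$ movable. Choose representatives $D'_1,\dots,D'_N$ of $\xi'$ and $D''_1,\dots,D''_N$ of $\xi''$, disjoint from each other and from $s_0,s_1$. Modulo pencil relations, $s_0+\sum D_i''=s_1+\sum D_i'$, $D'_i=D'_1$ and $D''_i=D''_1$. So $s_0-s_1=N(D'_1-D''_1)$. ∎

## 4. Two properties of fundamental groups

For a test ring $R$, put $\epsilon=2$ if $2\in R^\times$, and $\epsilon=1$ otherwise. Call a presheaf of groups $P$ *admissible* if the following hold for every test ring $R$.

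- **(P1)** Let $\Delta\subset\mathbb A^1_R$ be a closed subscheme, finite and finitely presented over $R$. Let $W\to\mathbb A^1_R$ be étale and an isomorphism over $\Delta$. Then every element of $P(W-\Delta)$ is a product $ab$ with $a\in P(W)$ and $b\in P(\mathbb A^1_R-\Delta)$.
- **(P2)** Let $c=c(u)\in P(\mathbb G_{m,R})$ satisfy $c(1)=1$. Then $c(u^{\epsilon N})=c(u^\epsilon)^N$ for every $N=\ell^{2k}$.

**Lemma 4.1.** *If $X$ is a pointed $\mathbb A^1$-invariant sheaf, then $P(U)=\pi_1(X(U))$ is admissible.*

*Proof of (P1).* Glue the base points over $W$ and $\mathbb A^1_R-\Delta$ along the given loop. This gives a point of $X(\mathbb A^1_R)\simeq X(R)$. It lies in the base component, because $\mathbb A^1_R-\Delta$ has an $R$-point. A path to the base point provides $a$ and $b$.

*Proof of (P2).* We use Steinberg's computations; compare [Mil71, §9]. Put $A=R[u^{\pm1}]$. Let $\mathcal G$ be the group of homotopy classes of paths in $|SL_2(A[\Delta^\bullet])|$ from $1$ to a vertex, under pointwise multiplication. The group $GL_2(A)$ acts on $\mathcal G$ by conjugation. Conjugation by a path agrees with conjugation by its endpoint. For $a\in A$ and $v\in A^\times$, define paths with parameter $t$:
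$$x(a)=\begin{pmatrix}1&at\\0&1\end{pmatrix},\qquad y(a)=\begin{pmatrix}1&0\\at&1\end{pmatrix},\qquad w(v)=x(v)\,y(-v^{-1})\,x(v).$$
The endpoint of $w(v)$ is $\left(\begin{smallmatrix}0&v\\-1/v&0\end{smallmatrix}\right)$. So $w(v)^2$ is central, and conjugation by $w(v)$ sends $x(a)\mapsto y(-a/v^2)$ and $y(a)\mapsto x(-v^2a)$. Consequently
$$w(-v)=w(v)^{-1},\qquad w(v)=y(-v^{-1})x(v)y(-v^{-1}),\qquad w(v)w(v')w(v)^{-1}=w(v^2/v').$$

Put $w_k=w(u^k)$, $z_k=w_k^2$ and $h_k=w_0^{-1}w_k$. Then $w_{k+1}=w_k^{-1}w_{k-1}w_k$. Hence $w_kw_{k+1}$ is independent of $k$, and $z_k$ depends only on the parity of $k$. Multiplying the elements $w_i^{-1}w_{i+1}=z_i^{-1}w_0w_1$ gives
$$h_k=h_1^k\,(z_0/z_1)^{\lfloor k/2\rfloor}.\tag{1}$$
In particular $h_{2N}=h_2^N$.

Suppose now that $\epsilon=1$. Then $\ell$ is odd, so $N\equiv1\pmod4$. Also $3\in R^\times$, so there are $a,b\in R$ with $a+b=ab=1$. Using $w(-1)=y(1)x(-1)y(1)$, we get
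$$w(a)w(-1)w(b)=x(-a^2)\,w(a)\,x(-1)\,w(b)\,x(-b^2)=x(ab)\,y(-1/ab)\,x(ab)=w(1).$$
Substituting $w(b)=w(1)w(a)w(1)^{-1}$ gives $w(a)^2=w(1)^2$. Since $w(a)$ is conjugate to $w(a^3)=w(-1)$, it follows that $w(1)^4=1$. Conjugating by $\operatorname{diag}(v,1)$ gives $w(v)^4=1$ for all $v$. Now (1) gives $h_N=h_1^N$.

In both cases, then, $h_{\epsilon N}=h_\epsilon^N$.

Let $SL_2$ act on $\mathbb P^1$. On the subgroup of paths whose endpoint fixes $0$, the rule $\gamma\mapsto\gamma\cdot0$ is a homomorphism to $\pi_1(|\mathbb P^1(A[\Delta^\bullet])|,0)$. The path $w(v)\cdot0$ runs from $0$ to $v$ inside $\mathbb P^1-\infty$, and then from $v$ to $\infty$ inside $\mathbb P^1-0$.

Glue the base points of $X$ over these two charts along $c$. The resulting point of $X(\mathbb P^1_R)$ induces a map
$$|\mathbb P^1(A[\Delta^\bullet])|\to|X(A[\Delta^\bullet])|\simeq X(A).$$
For a suitable orientation of the gluing, it sends the loop $h_k\cdot0$ to $c(1)^{-1}c(u^k)=c(u^k)$. This proves (P2). ∎

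**Lemma 4.2.** *If $X$ is also nilpotent, then $P_{\mathbb Q}(U)=\pi_1(X(U))_{\mathbb Q}$ is admissible.*

*Proof.* For (P2), some positive power of $c$ comes from an element $c'\in P(\mathbb G_{m,R})$ with $c'(1)=1$. Apply (P2) to $c'$ and use uniqueness of roots.

For (P1), it suffices to show that $G=AB$ implies $G_{\mathbb Q}=A_{\mathbb Q}B_{\mathbb Q}$ for subgroups $A,B$ of a nilpotent group $G$. Let $Z$ be the centre. By induction on the class, $G_{\mathbb Q}=A_{\mathbb Q}Z_{\mathbb Q}B_{\mathbb Q}$. If $z=ab\in Z$, then $a$ and $b$ commute, so $z^{1/m}=a^{1/m}b^{1/m}$. Thus $Z_{\mathbb Q}\subset A_{\mathbb Q}B_{\mathbb Q}$. ∎

## 5. Rigidity in high degrees

Let $V=S^3\cup_\ell e^4$. The group $[V,V]$ is a finite abelian $\ell$-group. Fix $N=\ell^{2k}$ annihilating it. We regard spaces as constant sheaves.

**Lemma 5.1.** *Over a test ring $R$, $\Sigma^2V$ is a retract of $V\wedge\Sigma\mathbb G_m$ in the $\mathbb A^1$-localization of pointed sheaves.*

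*Proof.* Cohomology has coefficients in $\mathbb F_\ell$. Since $R$ is strictly henselian, the étale cohomology of a constant sheaf of spaces is singular cohomology. Choose compatible isomorphisms $\mu_{\ell^i}\cong\mathbb Z/\ell^i$. The Kummer torsors then give compatible pointed maps $\mathbb G_m\to B\mathbb Z/\ell^i$. Let $\kappa\in H^1(\mathbb G_m)$ be the first of them, and let $\iota\in H^1(S^1)$ be the generator.

*The projection.* Let $K$ be a pointed space whose homotopy groups are finite $\ell$-groups. If $K$ is truncated, then
$$\operatorname{colim}_i\operatorname{Map}_*(B\mathbb Z/\ell^i,K)\simeq\Omega K.$$
This follows by Postnikov induction from $\operatorname{colim}_iH^*(B\mathbb Z/\ell^i)=H^*(S^1)$. Composing with the Kummer maps and passing to Postnikov limits gives a map $\Omega K\to\operatorname{Map}_*(\mathbb G_m,K)$, natural in all such $K$.

Apply this to the tautological loop in $K=\operatorname{Map}_*(V,\Sigma V)$. We obtain $\sigma\colon V\wedge\mathbb G_m\to\Sigma V$. For $v\in\tilde H^j(V)$, the class $v\times\iota$ induces a map
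$$K\to K'=\operatorname{Map}_*(V,K(\mathbb F_\ell,j+1)).$$
The image of our loop extends to the map $B\mathbb Z/\ell\to K'$ given by $v$ times the tautological class. By naturality, $\sigma^*(v\times\iota)=v\times\kappa$.

*The inclusion.* Let $Y$ be the $\mathbb A^1$-localization of $\Sigma\mathbb G_m$, and let $\theta\in\pi_1(Y(\mathbb G_m))$ be the tautological loop. A primitive $N$-th root of unity $\zeta$ is an $\epsilon$-th power in $R$. So (P2) gives $\theta(\zeta)^N=1$, and $\theta(\zeta)$ extends to a map $\beta\colon D=S^1\cup_Ne^2\to Y$.

We claim that $\beta^*\Sigma\kappa\ne0$. This can be checked over the residue field $k$, where $B\mathbb G_m$ is $\mathbb A^1$-invariant. Up to sign, $\Sigma\kappa$ is the composite $\Sigma\mathbb G_m\to B\mathbb G_m\to K(\mu_\ell,2)$. So $\beta^*\Sigma\kappa$ is the obstruction to lifting $\zeta\colon D\to Bk^\times$ through the $\ell$-th power map. No lift exists, because $\zeta$ is not an $\ell$-th power in $\mu_N$.

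By the choice of $N$, the pinch map $V\wedge D\to\Sigma^2V$ has a section. The composite
$$\Sigma^2V\to V\wedge D\xrightarrow{\beta}V\wedge\Sigma\mathbb G_m\xrightarrow{\sigma}\Sigma^2V$$
is a mod $\ell$ cohomology isomorphism. The constant sheaf $\Sigma^2V$ is $\mathbb A^1$-invariant by Lemma 2.3, and its space of sections over $R$ is $\Sigma^2V$. The composite is therefore an ordinary self-map of a Moore space, and hence an equivalence. ∎

**Proposition 5.2.** *If $X$ is pointed and $\mathbb A^1$-invariant, then $(\pi_nX)[\ell]$ is small for $n\ge7$.*

*Proof.* By looping we may take $n=7$. Let $(C,s_0,s_1)$ be a marked curve over $R$. For $Z$ closed in $W$, put
$$M_Z(W)=[V,\operatorname{fib}(X(W)\to X(W-Z))],\qquad M(B)=M_0(\mathbb A^2_B).$$
These are abelian groups killed by $N$. They satisfy étale excision and are additive in disjoint supports.

We have $\mathbb A^2/(\mathbb A^2-0)\simeq(\Sigma\mathbb G_m)^{\wedge2}$. By Lemma 5.1, the presheaf $B\mapsto[\Sigma^4V,X(B)]$ is a retract of $M$ over $R$. This presheaf surjects onto $\pi_7(X(B))[\ell]$. By Lemma 2.1, and since we may shrink $C$, it suffices to prove $s_0^*\alpha=s_1^*\alpha$ for $\alpha\in M(C)$.

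*The group $GL_2(R)$ acts trivially on $M(R)$.* Elementary matrices act trivially by $\mathbb A^1$-invariance. The presheaf $M$ is of the form considered in Lemma 4.1. For $m\in M(R)$, apply (P2) to $c(u)=\operatorname{diag}(u,1)^*m-m$. It gives $c(u^{\epsilon N})=0$, and every unit of $R$ is an $\epsilon N$-th power.

*Transfers.* Shrink $C$ to be standard étale over $\mathbb A^1_R$, and then as in Lemma 3.1. Now $C=\{g=0\}$ in an open $W_0\subset\mathbb A^2_R$, and the first coordinate is étale on $C$. Remove from $W_0\times_{\mathbb A^1}C$ the complement of the diagonal in $C\times_{\mathbb A^1}C$. The result is an étale neighbourhood $W$ of $C$ in $\mathbb A^2_R$ with a retraction $r\colon W\to C$.

Let $f\in\mathcal O(C\times B)$ have zero scheme $Z$ finite over $B$, and put $\varphi=(g,f\circ r)$. With $\mathbb P^1$ the line at infinity, define
$$\operatorname{tr}_f\colon M(C)\xrightarrow{(\varphi,r)^*}M_Z(W\times B)\cong M_Z(\mathbb P^2_B)\to[V,\operatorname{fib}(X(\mathbb P^2_B)\to X(\mathbb P^1_B))]\cong M(B).$$
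The last isomorphism holds because $\mathbb P^2-0$ is a line bundle over $\mathbb P^1$. The construction is natural in $B$.

*If $B=\operatorname{Spec}R$ and $Z=\bigsqcup x_i$ is split, then $\operatorname{tr}_f\alpha=\sum x_i^*\alpha$.* By additivity we compute the contribution of one $x_i$. Translations of $(\mathbb P^2,\mathbb P^1)$ are $\mathbb A^1$-homotopic to the identity, so assume $x_i$ is the origin. After shrinking $W$, the section $x_i$ is the whole preimage of the origin, and $\varphi=Jv$. Here $v$ is the coordinate vector and $J\in GL_2(\mathcal O(W))$.

Pull $W$ back along $\mathbb A^2\times\mathbb A^1\to\mathbb A^2$, $(v,\lambda)\mapsto\lambda v$. This gives an étale neighbourhood of $0\times\mathbb A^1$. On it, the class $(Jv,r)^*\alpha$ defines an element of $M(\mathbb A^1_R)$. Its value at $1$ is the contribution of $x_i$. Its value at $0$ is $J(x_i)^*x_i^*\alpha=x_i^*\alpha$. These values are equal, which proves the claim.

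Now take $B=\mathbb A^1_R$. It follows that $s\mapsto s^*\alpha$ kills all pencil relations. Lemma 3.1 gives $s_0^*\alpha=s_1^*\alpha$. ∎

## 6. Extending traces across the discriminant

For a smooth affine curve $C/R$, let $B_n=\operatorname{Sym}^n_RC$. This is the smooth affine $R$-scheme of finite relative divisors of degree $n$. Let $B_n^\circ$ be the open subscheme of étale divisors. Its preimage $F_n\subset C^n$ is a $\Sigma_n$-torsor over it.

**Proposition 6.1.** *Let an admissible presheaf $P$ act on a sheaf of sets $Q$ with base point $q$. Assume, for every test ring $R$:*

- *(Q1) $Q(\mathbb A^1_R)=Q(R)$.*
- *(Q2) $P(R)$ acts transitively on $Q(R)$, and each $g\in P(R)$ satisfies $g^{\ell^k}q=q$ for some $k$.*

*Let $(C,s_0,s_1)$ be a marked curve and $\alpha\in P(C)$. Suppose that any two pullbacks of $\alpha$ act on $Q$ by commuting automorphisms. Suppose also that for each $n$ there is $t_n\in P(B_n^\circ)$ whose pullback to $F_n$ acts as $\prod_ip_i^*\alpha$. Then $s_0^*\alpha\cdot q=s_1^*\alpha\cdot q$.*

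*Proof.* By (Q2) and quasi-compactness, any $g\in P(U)$ and $x\in Q(U)$ satisfy $g^{\ell^k}x=x$ for large $k$.

**Step 1.** *For a test ring $R'$, $c\in P(\mathbb G_{m,R'})$ and $x\in Q(R')$, the section $cx$ is constant.*

Replacing $(c,x)$ by $(c\,c(1)^{-1},c(1)x)$, assume $c(1)=1$. For large $N=\ell^{2k}$, (P2) gives $c(u^{\epsilon N})x=c(u^\epsilon)^Nx=x$. Since $u\mapsto u^{\epsilon N}$ is an étale cover, $cx=x$.

**Step 2.** *A local model for $B_n$.*

Let $z$ be a geometric point of $B_n-B_n^\circ$, so $n\ge2$. Let $O$ be the strict henselization of $B_n$ at $z$. To describe it, replace $R$ by its strict henselization at the image of $z$.

Embed $C$ in an affine space. The residue field is infinite, so some affine-linear function $u$ is étale along the divisor $z$ and embeds it in $\mathbb G_m$. The map $Z\mapsto u(Z)$ from a neighbourhood of $z$ to $\operatorname{Sym}^n\mathbb G_m$ is étale, by the infinitesimal criterion. It identifies the universal divisors.

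The scheme $\operatorname{Sym}^n\mathbb G_m$ parametrizes polynomials
$$u^n+\textstyle\sum_{i=2}^{n-1}a_iu^i-\lambda u+a_0,\qquad a_0\text{ a unit}.$$
Let $R'$ be the strict henselization, at the image of $z$, of the space of coefficients $a_i$. Over $R'$ the universal divisor is the finite flat map
$$\phi\colon\mathbb G_{m,R'}\to\mathbb A^1_{R'},\qquad \lambda=u^{n-1}+\textstyle\sum_{i=2}^{n-1}a_iu^{i-1}+a_0/u.$$
Its derivative contains the term $-a_0/u^2$, so it is nonzero on every fibre over $R'$, in every characteristic. Hence the discriminant $\Delta_{\rm all}\subset\mathbb A^1_{R'}$ is quasi-finite over $R'$.

Let $\Delta$ be the connected component of $\Delta_{\rm all}$ through $z$. It is finite and local over the henselian ring $R'$. The scheme $O$ is the limit of the étale neighbourhoods of $\Delta$ in $\mathbb A^1_{R'}$, and $O-\Delta$ is the preimage of $B_n^\circ$. So (P1), and gluing of sections of $Q$, apply to the pair $O$, $\mathbb A^1_{R'}-\Delta$.

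**Step 3.** *The map $Q(O)\to Q(O-\Delta)$ is injective.*

By transitivity, it suffices to consider a section $x$ that equals $q$ on $O-\Delta$. Glue $x$ to the section $q$ on $\mathbb A^1_{R'}-\Delta$. The result is constant by (Q1). It equals $q$, because $\mathbb A^1_{R'}-\Delta$ has an $R'$-point.

**Step 4.** *The section $t_nq$ extends to a section $q_n\in Q(B_n)$.*

We use induction on $n$, starting with $q_1=\alpha q$. By Step 3 it suffices to extend $t_nq$ over each $O$.

The universal divisor over $B_n$ is $C\times B_{n-1}$. The pullback of $t_nq$ to it equals $\alpha\cdot t_{n-1}q$, as one checks on the étale cover $F_n$. By induction this pullback extends everywhere, namely as $\alpha\cdot q_{n-1}$. So $\phi^*(t_nq)$ extends over $\phi^{-1}O$.

By (P1), write $t_n=ab$ on $O-\Delta$, with $a\in P(O)$ and $b\in P(\mathbb A^1_{R'}-\Delta)$. Put $\Delta'=\phi^{-1}\Delta$, which is finite over $R'$. The section $\phi^*(bq)$ is defined on $\mathbb G_m-\Delta'$. On $\phi^{-1}O-\Delta'$ it equals $\phi^*(a)^{-1}\phi^*(t_nq)$, which extends across $\Delta'$. By gluing, $\phi^*(bq)$ extends to $\mathbb G_{m,R'}$.

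Apply (P1) again, now to the neighbourhood $\mathbb G_m\subset\mathbb A^1$ of $\Delta'$. It gives $\phi^*b=cb'$ with $c\in P(\mathbb G_{m,R'})$ and $b'\in P(\mathbb A^1_{R'}-\Delta')$. Then $b'q=c^{-1}\phi^*(bq)$ extends across $\Delta'$, and hence to all of $\mathbb A^1_{R'}$. By (Q1) it is constant. By Step 1, $\phi^*(bq)=c\cdot b'q$ is a constant $x\in Q(R')$.

The map $\phi$ is an étale cover away from $\Delta_{\rm all}$, so $bq=x$ there. Therefore $t_nq=ax$ on $O-\Delta$, and $ax\in Q(O)$ is the required extension.

**Step 5.** Shrink $C$ as in Lemma 3.1. The rule $s\mapsto s^*\alpha$ defines an action of the abelian group $\mathbb Z[C(R)]$ on $Q(R)$. A pencil gives a map $\mathbb A^1_R\to B_n$, and the pullback of $q_n$ along it is constant. So pencil relations fix $q$. Choose a power $N$ of $\ell$ with $\alpha^Nq=q$. Then $N\,\mathbb Z[C(R)]$ also fixes $q$. By Lemma 3.1, so does $s_0-s_1$. ∎

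## 7. Proofs of Theorems A and B and Corollary C

**Proposition 7.1.** *A nilpotent $\mathbb A^1$-invariant sheaf $T$ with $\ell$-torsion homotopy sheaves is small.*

*Proof.* First let $T=BG$, and let $A\subset G$ be the last nontrivial term of the lower central series. Take $P=Q=G$ with the translation action. It is admissible by Lemma 4.1. For $\alpha\in A(C)$, the symmetric section $\prod p_i^*\alpha$ descends from $F_n$ to $B_n^\circ$. So Proposition 6.1 and Lemma 2.1 show that $A$ is small. By Lemma 2.3, $B(G/A)$ is $\mathbb A^1$-invariant. By induction on the class, $G$ is small.

In general, $\pi_kT$ is small for $k\ge7$ by Proposition 5.2. Indeed, it is a union of iterated extensions of subsheaves of $(\pi_kT)[\ell]$. Suppose that $m\ge1$ and that $\pi_kT$ is small for all $k>m$. By Lemma 2.3, $\tau_{\le m}T$ is $\mathbb A^1$-invariant. Hence so is
$$B\pi_mT=\tau_{\ge1}\Omega^{m-1}\tau_{\le m}T.$$
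By the first case, $\pi_mT$ is small. Descending induction on $m$ finishes the proof. ∎

### Proof of Theorem B

Put $G=\pi_1X$. For each $n$, choose a finite filtration of $\pi_nX$ witnessing nilpotence. We replace it by a new filtration in two parts. The first part consists of its intersections with the torsion subsheaf. The second consists of the preimages in $\pi_nX$ of its rationalization. The action of $G$ on the new quotients is still trivial. We show that they are $\ell$-rigid. This is local on $S$, so we may take $S$ bounded.

**Step 1: all layers except the torsion-free layers of $G$.** Let $T$ be the fibre of $X\to X[1/\ell]$, and let $T_0$ be its base component. Lemma 2.4 and the fibre sequence $\Omega X[1/\ell]\to T\to X$ give $\mathcal NT=*$. So $T_0$ is $\mathbb A^1$-invariant. For $k\ge1$ there are $G$-equivariant exact sequences
$$1\to\pi_{k+1}X\otimes\mathbb Z/\ell^\infty\to\pi_kT_0\to(\pi_kX)[\ell^\infty]\to1.$$
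Thus each $\pi_kT_0$ is $\ell$-torsion with nilpotent $G$-action, and $T_0$ is nilpotent. By Proposition 7.1, $T_0$ is small.

Hence $(\pi_nX)[\ell^\infty]$ is small for $n\ge1$, and $\pi_nX\otimes\mathbb Z/\ell^\infty$ is small for $n\ge2$. For a torsion layer $A$ of $\pi_nX$, the sheaf $A[\ell^\infty]$ is a subquotient of the former. For a torsion-free layer $A$ with $n\ge2$, the sheaf $A\otimes\mathbb Z/\ell^\infty$ is a subquotient of the latter. So all these layers are $\ell$-rigid.

**Step 2: $\pi_0T$ satisfies (Q1).** Let $X'\to X[1/\ell]$ be the covering corresponding to the image of $G$. Its fibre is $\pi_0T=G[1/\ell]/G$. The map $X\to X'$ has fibre $T_0$, so $\mathcal NX'=*$ by Lemma 2.3. The fibre sequence $\Omega X[1/\ell]\to\pi_0T\to X'$ now gives $\mathcal N\pi_0T=*$. Since $G[1/\ell]$ acts transitively on stalks, (Q1) follows.

**Step 3: the torsion-free layers of $G$.** Let $H=G_{\mathbb Q}$, and let $\Gamma\subset H$ be the image of $G_{(\ell)}$. The fracture theorem for nilpotent groups [MP12, §7.2] says that, on stalks, $G=G[1/\ell]\times_HG_{(\ell)}$ and $H$ is the product of the images of these two factors. Hence $\pi_0T\cong H/\Gamma$.

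Let $1=H_0\subset\dots\subset H_r=H$ be the rationalized central series, and let $G^j\subset G$ be the preimage of $H_j$. Put
$$Q_j=H/H_j\Gamma,\qquad A_j=H_{j+1}/(H_{j+1}\cap H_j\Gamma)=(G^{j+1}/G^j)\otimes\mathbb Z/\ell^\infty.$$
For the last equality, note that an element lies in $H_j\Gamma$ exactly when some prime-to-$\ell$ power of it lies in $H_j\cdot\operatorname{im}(G)$. Since $H_{j+1}/H_j$ is central in $H/H_j$, the map $Q_j\to Q_{j+1}$ is an $A_j$-torsor. We prove by induction on $j$ that $Q_j$ satisfies (Q1) and that $A_j$ is small. Step 2 gives (Q1) for $Q_0$.

Assume (Q1) for $Q_j$. The presheaf $P(U)=\pi_1(X_{\mathbb Q}(U))$ is admissible by Lemmas 2.4 and 4.2. Its sheafification is $H$, so its action on $Q_j$ satisfies (Q2). After shrinking, a section of $A_j$ on a marked curve $C$ is represented by some $\alpha\in P(C)$ with image in $H_{j+1}(C)$. The pullbacks of $\alpha$ act on $Q_j$ through the abelian sheaf $H_{j+1}/H_j$.

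The group $P(F_n)$ is nilpotent and uniquely divisible. The Malcev correspondence gives a $\Sigma_n$-invariant element
$$\tilde t_n=\exp\Big(\sum_i\log p_i^*\alpha\Big)\in P(F_n),$$
which acts on $Q_j$ as $\prod p_i^*\alpha$. Galois descent gives
$$\Omega X_{\mathbb Q}(B_n^\circ)=(\Omega X_{\mathbb Q}(F_n))^{h\Sigma_n}.$$
The homotopy groups of the component $\tilde t_n$ are $\mathbb Q$-vector spaces, so all obstructions to a homotopy fixed point in it vanish. Thus $\tilde t_n$ comes from some $t_n\in P(B_n^\circ)$.

Proposition 6.1 and Lemma 2.1 now show that $A_j$ is small. In particular $H^1(\mathbb A^1_R,A_j)=0$ for every test ring $R$. So every section of $Q_{j+1}$ over $\mathbb A^1_R$ lifts to $Q_j$ and is constant. This completes the induction.

Each $G^{j+1}/G^j$ is therefore $\ell$-rigid. The homology statement follows from (H). ∎

### Proof of Theorem A

Suppose first that $S$ is locally bounded. For $n\ge2$, the sheaf $\tau_{\ge1}\Omega^{n-1}X$ is a connected $\mathbb A^1$-invariant group object, hence nilpotent. By Theorem B its fundamental group $\pi_nX$ is an iterated extension of $\ell$-rigid sheaves. So it is $\ell$-rigid.

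In general we may assume that $S$ and $U$ are affine. Write $S=\lim S_i$ with $S_i$ affine of finite type over $\mathbb Z[1/\ell]$, and descend $U$ to smooth schemes $U_i/S_i$. The direct images $X_i=X(-\times_{S_i}S)$ are pointed $\mathbb A^1$-invariant hypersheaves over locally bounded bases. Every affine étale neighbourhood of $\bar x$ descends to some stage, so
$$X(\mathcal O^{sh}_{U,\bar x})=\operatorname{colim}_iX_i(\mathcal O^{sh}_{U_i,\bar x}),$$
and similarly for $S$. Injectivity with uniquely $\ell$-divisible cokernel is preserved by filtered colimits. Hence $\pi_nX$ is $\ell$-rigid. The last assertion follows from (H). ∎

### Proof of Corollary C

(1) The functor $e^*$ is fully faithful. Its values on the sheaves in question are $\mathbb A^1$-invariant by Lemma 2.3. It is essentially surjective by Proposition 7.1.

(2) Full faithfulness is (M1). For nilpotent $Y$ on $S_{\text{ét}}$, the sheaf $(e^*Y)_{(\ell)}$ is nilpotent and has the same completion as $e^*Y$. It is $\mathbb A^1$-invariant by Lemma 2.2, applied to its layers. So the functor lands in the stated category. Conversely, if $X$ is nilpotent and $\mathbb A^1$-invariant, Theorem B gives $L_\ell X\simeq L_\ell e^*e_*X$. Both $e_*$ and $Y\mapsto(e^*Y)_{(\ell)}$ preserve $m$-connectivity. ∎

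## 8. Strict invariance and sharpness

### Proof of Theorem D

(1) The hypothesis says that $X=BA$ is $\mathbb A^1$-invariant. Use the approximation from the proof of Theorem A. The base component of $X_i$ is the classifying sheaf of the direct image of $A$, so it is nilpotent. Apply Theorem B to it and pass to the colimit.

(2) Suppose $p>1$. We first show that the hypothesis on $A$ forces $A[p]=0$. The Hochschild–Serre sequence of the Artin–Schreier cover of $\mathbb A^1_U$ gives an injection
$$A(U)[p]=H^1(\mathbb Z/p,A(\mathbb A^1_U))\hookrightarrow H^1_{\text{ét}}(\mathbb A^1_U,A).$$
The cover splits over the zero section, so the classes in the image vanish there. By $\mathbb A^1$-invariance they are zero.

Clearly (i) implies (ii). Assume (ii), with $p>1$. The exact sequence $0\to A\to A\to A/p\to0$ shows that $A/p$ has $\mathbb A^1$-invariant $H^0$ and $H^1$. By the previous paragraph $A/p=0$, which is (iii).

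Assume (iii), so that $A$ is a sheaf of $\mathbb Z[1/p]$-modules. By (1), the kernel and cokernel of $A\to A_{\mathbb Q}$ are sums of small $\ell$-torsion sheaves over the primes $\ell\ne p$. By Lemma 2.2 we may replace $A$ by $A_{\mathbb Q}$. Its étale and Nisnevich cohomology agree. Morel's theorem [Mor12, Thm 5.46] says that over a perfect field, an abelian Nisnevich sheaf with $\mathbb A^1$-invariant $H^0$ and $H^1$ has $\mathbb A^1$-invariant cohomology in all degrees. This gives (i). ∎

### Proof of Proposition E

Let $E$ be an elliptic curve over the algebraically closed field $k$. For connected smooth $U$, let $G(U)$ be the free group on the set $E(U)$. (Free group sheaves in the Nisnevich topology are studied in [Mai26].)

Let $\eta\colon\operatorname{Spec}K\to U$ be the generic point. Weil's extension theorem gives $E(U)=E(K)$, and likewise for étale $U$-schemes. Let $\Phi$ be the free group on $E(K^{\rm sep})$ with its Galois action. By uniqueness of reduced words, $G|_{U_{\text{ét}}}=\eta_*\Phi$. So $G$ is an étale sheaf, and every generically trivial $G$-torsor on $U$ is trivial.

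A continuous Galois cocycle with values in $\Phi$ comes from a finite Galois extension $L/K$. It defines a twisted action of $\operatorname{Gal}(L/K)$ on the Cayley tree of the free group on $E(L)$, preserving the orientation of edges. A finite group acting in this way fixes a vertex, so the cocycle is a coboundary. Thus $H^1_{\text{ét}}(U,G)=*$ for all smooth $U$.

Also $E(\mathbb A^1_U)=E(U)$. Hence $BG$ is pointed, connected and $\mathbb A^1$-invariant. Let $\bar x$ be a geometric generic point of $E$. On $H_1(-;\mathbb F_\ell)$, the map $\rho_{\bar x}$ is
$$\mathbb F_\ell[E(k)]\to\mathbb F_\ell[E(k(E)^{\rm sep})],$$
which is not surjective. ∎
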